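# Bicriteria Hardness of Low Rank Approximation for Entrywise $\ell_1$-Norm Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many polynomial time algorithms for entrywise $\ell_1$-norm low rank approximation output a matrix of rank $k\cdot\mathrm{polylog}(n)$ and compare it with the best matrix of rank $k$. On worst case inputs they all lose a factor of $k^{\Omega(1)}$. To our knowledge, no hardness result has explained this, since known reductions do not survive an increase in the rank. We prove such a result. For every $1\le p<2$, a polynomial time $\mathrm{polylog}(n)$-approximation for the entrywise $\ell_p$-norm with output rank $k\cdot \mathrm{polylog}(n)$ would solve 3SAT with $N$ clauses in randomized time $2^{N^{1/2+\delta}}$ for every $\delta>0$. For every $\alpha<1/2$, allowing a factor of $2^{\log^\alpha n}$ in both the error and the rank would still solve 3SAT in time $2^{N^{1-\Omega(1)}}$. The proof shows that it is hard to distinguish a matrix subspace that is evenly filled by matrices with a large singular value from one that contains no such matrix. It then converts this gap into a gap in rank.

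## 1 Introduction

Low rank approximation is a basic primitive of numerical linear algebra. For the Frobenius norm it is solved by the singular value decomposition. When the data contains outliers, one prefers the entrywise $\ell_1$-norm, or an $\ell_p$-norm with $p<2$, and the problem becomes NP-hard [GV18]. Given $A\in\mathbb R^{n\times d}$ with $d\le n$, let
$$\mathrm{OPT}_k(A)=\min_{\mathrm{rank}(B)\le k}\|A-B\|_p .$$

The first provable algorithm for $p=1$ had approximation ratio $\mathrm{poly}(k\log n)$ [SWZ17]. Much of the later work is *bicriteria*, meaning that the output may have rank larger than $k$. With rank $k\cdot\mathrm{polylog}(n)$, column subset selection achieves ratio $\widetilde O(k)$ [CGK+17, SWZ19b] and then $\widetilde O(\sqrt k)$ [MW21, WY23]. No subset of $\mathrm{poly}(k)$ columns does substantially better [SWZ17]. Ratio $1+\epsilon$ is possible in time exponential in $k$ [BBB+19, MW21]; see [ABH26] for even $p>2$. Song, Woodruff and Zhong [SWZ19a] obtained ratio $1+\epsilon$ in nearly linear time with $\mathrm{poly}(k/\epsilon)+O(k\log n)$ columns, but only for inputs that are a rank-$k$ matrix plus i.i.d. noise with a bounded moment of order greater than one.

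It is natural to hope that an algorithm which is not confined to columns could achieve a constant ratio on every input, with rank $O(k\log n)$. The known lower bounds do not exclude this. Ban et al. [BBB+19] proved hardness for $1<p<2$ from the Small Set Expansion Hypothesis. Bhattiprolu [Bha26] recently proved almost polynomial hardness for $p=1$, assuming that NP has no randomized quasipolynomial time algorithms. Both results require the output rank to be at most $k$. Mahankali and Woodruff [MW21] pointed out that no hardness was known for bicriteria algorithms. Such hardness is known for matrix completion [HMRW14], but there the loss ignores the unobserved entries.

**Notation.** We write $A_i$ for the $i$-th column of $A$. The norm $\|A\|_p$ is entrywise, $\|A\|_F$ is the Frobenius norm, and $\|A\|_{\mathrm{op}}$ is the largest singular value. The symbols $\otimes$, $\oplus$ and $\triangle$ denote the Kronecker product, the block diagonal sum and the symmetric difference. We use $\log$ for base $2$. A *$\lambda$-bicriteria algorithm* receives $A$ and $k$ and, with probability at least $2/3$, returns $B$ with
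$$\mathrm{rank}(B)\le\lambda k\qquad\text{and}\qquad\|A-B\|_p\le\lambda\cdot\mathrm{OPT}_k(A).$$

### 1.1 Our Results

Our main result rules out nearly linear rank, for every $p$ below the exponent at which the singular value decomposition applies.

**Theorem 1.1** (Informal version of Theorem 2.16). *Fix $1\le p<2$ and $0<\alpha<1/2$. Suppose there is a polynomial time $2^{\log^\alpha n}$-bicriteria algorithm. Then for every $\delta>0$, 3SAT with $N$ clauses can be decided in randomized time*
$$\exp\big(N^{\frac1{2-2\alpha}+\delta}\big).$$
*In particular, a polynomial time $\mathrm{polylog}(n)$-bicriteria algorithm would decide 3SAT in randomized time $\exp(N^{1/2+\delta})$ for every $\delta>0$.*

We do not assume the Exponential Time Hypothesis, a refutation of which was recently announced [Ope26] (see also [BDF+26]). That hypothesis asks for time $2^{\Omega(N)}$. To exclude polylogarithmic factors we only need 3SAT to require time $2^{N^{1/2+\delta}}$ for one $\delta>0$, and we know of no algorithm that contradicts this. To exclude every $\alpha<1/2$ we need it to require time $2^{N^{1-o(1)}}$.

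Our assumption is stronger than that of [Bha26] and our ratio is smaller. The new feature is the gap in rank. We do not prove NP-hardness, and the theorem says nothing about output rank $k^{1+\Omega(1)}$.

The source of the hardness is a statement about subspaces of matrices.

**Theorem 1.2** (Informal version of Lemmas 2.7 and 2.8). *Fix $\kappa>0$. In time $\exp(N^{1/2+o(1)})$, a formula with $N$ clauses can be mapped to at most $N$ subspaces of square matrices with the following properties.*

- *If the formula is satisfiable, one of the subspaces carries an isotropic distribution of matrices $X$ with $\|X\|_F=1$ and $\|X\|_{\mathrm{op}}\ge N^{-\kappa}$.*
- *Otherwise, every $X$ in every one of the subspaces has $\|X\|_{\mathrm{op}}\le N^{-3}\|X\|_F$.*

### 1.2 Our Techniques

**Hiding small columns inside other columns.** Suppose $U=F\Omega^\top$, where $\Omega$ is an unknown orthogonal matrix and the entries of $F$ have average magnitude $\eta\ll1$. Append a Gaussian matrix $G$ of the same shape. Then $[\,U,\ G\,]$ is close to
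$$\big[\,U+\sqrt\eta\,G\Omega^\top,\ \ G+F/\sqrt\eta\,\big],$$
with average entrywise error $O(\sqrt\eta)$. The first block of this matrix is the second block times $\sqrt\eta\,\Omega^\top$, so the rank has been halved. A hidden basis of vectors with small $\ell_1$-norm therefore saves a constant fraction of the rank.

We amplify the saving by a $t$-fold tensor power. We use a truncated binomial expansion, as in the non-rigidity of Hadamard and Kronecker matrices [AW17, Alm21, Mal20]. The rank then falls by a factor $2^{\Omega(t)}$, and the error is $2^{-t}$.

**Rigidity from light tails.** In the opposite case, every linear form in a row of the input will be subgaussian up to logarithmic moments. A duality argument then shows that even half of the full rank is not enough. This is in the spirit of Malykhin's theorem that lacunary systems are rigid in $L_p$ for $1<p<2$ [Mal22].

For $p=1$ we cannot afford a logarithmic loss in each tensor factor. We therefore tensor random *covariance matrices* and draw a Gaussian vector only once, at the end.

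**Many solutions in place of one.** For a standard Gaussian vector $h$, the quantity $\|X^\top h\|_2$ fluctuates if $X$ has a large singular value, and is nearly constant otherwise. Theorem 1.2 thus supplies both cases above.

Detecting *one* rank-one matrix in a subspace is the best separable state problem. Its hardness rests on the birthday paradox [ABDFS09, CD10] and the product test [HM13], and it was connected to hypercontractive norms in [BBH+12]. One such matrix, however, saves only one dimension. We need good matrices in all directions of a subspace that is constructed without knowing a solution.

We obtain them by randomizing the solution, an idea from zero-knowledge PCPs [KPT97]. The constraints are encoded as signs on the 4-cycles of a graph, and an assignment gives a sign to each edge. Flipping all edges at a vertex changes no constraint. After random flips, two scattered sets of edges have uncorrelated sign products unless they differ by 4-cycles, and the signs of those are public. The resulting matrices depend only on symmetric differences, as in Grigoriev's construction [Gri01].

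## 2 Hardness of Bicriteria $\ell_p$-Norm Approximation

We use four known results.

**Linear equations [MR10].** There is a polynomial time reduction from 3SAT with $N$ clauses to systems of $N^{1+o(1)}$ linear equations modulo $2$, with three variables each. A satisfiable formula gives a system in which some assignment violates an $o(1)$ fraction of the equations. An unsatisfiable formula gives one in which every assignment violates at least a $1/2-o(1)$ fraction.

**The product test [HM13, Theorem 1].** Let $a$ be a unit vector in $\mathcal H=\bigotimes_e\mathbb C^2$. Let $\Pi$ be the projection on $\mathcal H\otimes\mathcal H$ that symmetrizes the two copies of every factor $e$. Then
$$1-\|\Pi(a\otimes a)\|_2^2\ \ge\ \tfrac{11}{512}\big(1-\max_u|\langle a,u\rangle|^2\big),$$
where $u$ ranges over unit vectors of the form $\bigotimes_e u_e$.

**The separable ball [GB02].** An operator on $\mathbb C^a\otimes\mathbb C^b$ is *separable* if it is a sum of terms $P\otimes P'$ with $P,P'\succeq0$. If $X$ is Hermitian and $\|X\|_F\le1$, then $I+X$ is separable.

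**Uniform convergence [VC71].** Take $n$ i.i.d. samples and a class of sets of VC dimension $v$. The largest difference between an empirical frequency and the true probability has expectation $O(\sqrt{v\log n/n})$.

Throughout, $p\in[1,2)$ and $\kappa\in(0,1/100)$ are fixed, and $N$ is sufficiently large. The objects in the reduction are defined in the following subsections.

> **Algorithm 1** (The reduction). Input: a formula with $N$ clauses, and an integer $t$ with $\log^2N\le t\le\sqrt N$.
>
> 1. Build the signed graph of Lemma 2.1. Set $t_0=\lceil N^{5\kappa}\rceil$.
> 2. For each map $J_b:\mathbb R^R\to\mathbb R^{q\times q}$ of Definition 2.6, perform Steps 3–5.
> 3. Define a random matrix $\Sigma_0$ by $x^\top\Sigma_0x=\|(J_bx)^\top h\|_2^2$, where $h\sim\mathcal N(0,I_q)$.
> 4. Let $\Sigma=(\Sigma_0^{\otimes t_0}\oplus I_{R^{t_0}})^{\otimes t}$, with all copies of $\Sigma_0$ independent. Let $d=(2R^{t_0})^t$ and $n=d^8$.
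> 5. Draw $A\in\mathbb R^{n\times d}$ with independent rows. For each row, draw a fresh $\Sigma$ and then a sample from $\mathcal N(0,\Sigma)$. Output $A$ with its entries rounded to multiples of $2^{-t}$.

**Running time.** We will have $R\le q^2\le\exp(N^{1/2+o(1)})$, and all the maps $J_b$ can be listed in time $\exp(N^{1/2+o(1)})$. Step 3 gives $\Sigma_0$ in the form $L^\top L$, so $\Sigma$ also has an explicit factorization and the rows are easy to sample. Standard finite precision sampling makes every output entry accurate to within $2^{-t}$, except with negligible probability. The total time is at most $\exp(tN^{1/2+6\kappa})$.

### 2.1 Properties of the Signed Graph

A *square* is a cycle of length four, viewed as a set of edges. For $x\in\{\pm1\}^E$ and $D\subseteq E$, put $x(D)=\prod_{e\in D}x_e$. If each square $Q$ has a sign $\sigma_Q$, we say that $x$ *violates* $Q$ when $x(Q)\ne\sigma_Q$. It is important below that *every* square of the graph has a sign.

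**Lemma 2.1** (Signed squares). *A formula with $N$ clauses can be mapped in polynomial time to a simple bipartite graph $G=(V,E)$ of bounded degree, with a sign on every square, such that the following hold.*

1. *The number of edges $m$ satisfies $N\le m\le N^{1+o(1)}$, and two distinct squares share at most one edge.*
2. *If the formula is satisfiable, some $x$ violates $o(m)$ squares.*
3. *Otherwise, every $x$ violates at least $c_0m$ squares, for an absolute constant $c_0>0$.*

### 2.2 Definition of Orbits and the Matrix Subspace

Let $\bar G$ be the disjoint union of $T=\lceil C_0\ln N\rceil$ copies of $G$, where $C_0$ is an absolute constant chosen in Lemma 2.8. Its edge set $\bar E$ has size $\bar m=mT$. Put
$$\ell=T\lceil\sqrt m\rceil,\qquad q=\binom{\bar m}{\ell}.$$

Let $S,S'$ be independent uniform $\ell$-subsets of $\bar E$. The variable $|S\cap S'|$ is hypergeometric. Its mean lies in $[T,1.1T]$, and its variance is at most its mean. By Chebyshev's inequality, its most likely value $j$ in $[T/2,2T]$ satisfies
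$$\Pr[\,|S\cap S'|=j\,]\ge\frac1{4T}.\tag{1}$$
Set $s=2\ell-2j$, and note that $s^2/\bar m\le5T$. Every $s$-subset of $\bar E$ is the symmetric difference of exactly $\omega=\binom s{s/2}\binom{\bar m-s}{j}$ ordered pairs of $\ell$-subsets.

**Definition 2.2** (Matrix of a function). For a real function $y$ on the $s$-subsets of $\bar E$, let $M(y)\in\mathbb R^{q\times q}$ have entries
$$M(y)_{S,S'}=y(S\triangle S')/\sqrt\omega\quad\text{if }|S\cap S'|=j,$$
and $0$ otherwise. Thus $\|M(y)\|_F=\|y\|_2$.

**Definition 2.3** (Consistent function). A set $D$ *touches* a square $Q$ if $|D\cap Q|=2$. A function $y$ is *consistent* if $y(D\triangle Q)=\sigma_Q\,y(D)$ whenever $D$ touches $Q$.

**Definition 2.4** (Scattered sets and orbits). A set $D\subseteq\bar E$ is *$i$-scattered* if every connected subgraph with at most $i$ edges contains at most two edges of $D$. For a $16$-scattered set $D$ of size $s$, let $\mathcal Q(D)$ be the set of squares it touches. The *orbit* of $D$ consists of the sets $D\triangle Q_1\triangle\cdots\triangle Q_i$ for all subsets $\{Q_1,\dots,Q_i\}\subseteq\mathcal Q(D)$.

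Let $\partial D$ be the set of vertices that have odd degree in $D$. The next lemma says that an orbit is determined by $\partial D$.

**Lemma 2.5** (Structure of orbits). *The squares in $\mathcal Q(D)$ are edge-disjoint. Every member of the orbit of $D$ is $7$-scattered and touches exactly the squares in $\mathcal Q(D)$. Distinct orbits are disjoint, and members of distinct orbits have different sets $\partial D$.*

**Definition 2.6** (The maps $J_b$). Let $\mathcal O_b$ be the set of orbits with $b$ touched squares. Fix a $16$-scattered representative $D_O$ of each $O\in\mathcal O_b$, and define
$$y_O(D_O\triangle Q_1\triangle\cdots\triangle Q_i)=2^{-b/2}\,\sigma_{Q_1}\cdots\sigma_{Q_i},$$
with $y_O=0$ outside $O$. If $R=|\mathcal O_b|$ is positive, define $J_b:\mathbb R^R\to\mathbb R^{q\times q}$ by $J_bx=M\big(\sum_Ox_Oy_O\big)$.

By Lemma 2.5, the functions $y_O$ are consistent and orthonormal. Hence $\|J_bx\|_F=\|x\|_2$. There are at most $s+1\le N$ such maps.

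### 2.3 Properties of the Matrix Subspace

A random unit vector $f\in\mathbb R^R$ is *isotropic* if $\mathbf E[ff^\top]=I/R$. One good assignment produces a whole isotropic family.

**Lemma 2.7** (Satisfiable formulas). *If the formula is satisfiable, then for some $b$ there is an isotropic random unit vector $f$ that always satisfies $\|J_bf\|_{\mathrm{op}}\ge N^{-\kappa}$.*

Without a good assignment, no matrix in the subspace has a large singular value.

**Lemma 2.8** (Unsatisfiable formulas). *For a suitable absolute constant $C_0$, if the formula is unsatisfiable, then every consistent $y$ satisfies $\|M(y)\|_{\mathrm{op}}\le N^{-3}\|y\|_2$.*

### 2.4 Properties of Random Covariances

**Definition 2.9** (Random covariance). A *random covariance* is a random matrix $\Sigma\succeq0$ with $\mathbf E[\Sigma]=I$. The *cost* of a vector $x$ and the *$r$-th moment* of $\Sigma$ are
$$\nu(x)=\big(\mathbf E\,(x^\top\Sigma x)^{p/2}\big)^{1/p},\qquad \mu_r(\Sigma)=\sup_{\|x\|_2=1}\mathbf E\,(x^\top\Sigma x)^r .$$

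The cost is a norm, and $\nu(x)\le\|x\|_2$. Both quantities behave well under the operations in Algorithm 1.

**Lemma 2.10** (Products and sums). *Let $\Sigma,\Sigma'$ be independent random covariances, and let $r\ge1$. For $\Sigma\otimes\Sigma'$ we have $\nu(x\otimes x')=\nu(x)\nu(x')$. Moreover,*
$$\mu_r(\Sigma\otimes\Sigma')\le\mu_r(\Sigma)\mu_r(\Sigma'),\qquad\mu_r(\Sigma\oplus I)\le\mu_r(\Sigma).$$

For the matrix $\Sigma_0$ of Step 3, both are controlled by the top singular value.

**Lemma 2.11** (The base covariance). *The matrix $\Sigma_0$ is a random covariance, and there is a constant $c_p>0$ for which the following hold.*

1. *Every unit vector $x$ satisfies $\nu(x)\le\exp(-c_p\|J_bx\|_{\mathrm{op}}^4)$.*
2. *If $\|J_bx\|_{\mathrm{op}}\le\epsilon\|x\|_2$ for all $x$, then $\mu_r(\Sigma_0)\le\exp(r^2\epsilon^2)$ for every integer $r\ge1$.*

Our low rank approximation will have the form $A(I-Z)$, with error $AZ$. So we look for a matrix $Z$ whose columns have small cost and for which $I-Z$ has small rank.

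**Lemma 2.12** (Cheap vectors save rank). *Let $\Sigma$ be an $R\times R$ random covariance. Suppose an isotropic random unit vector $f$ always satisfies $\nu(f)\le\eta$, where $\eta>0$. Then for $\Sigma\oplus I_R$ there is a matrix $Z\in\mathbb R^{2R\times2R}$ with $\mathrm{rank}(I-Z)\le\frac{15}{16}\cdot2R$ and $\nu(Z_i)\le\sqrt{2\eta}$ for all $i$.*

**Lemma 2.13** (Amplifying the saving). *Let $\Sigma$ be a $d_0\times d_0$ random covariance. Suppose $\mathrm{rank}(I-Z)\le\frac{15}{16}d_0$ and $\nu(Z_i)\le8^{-200}$ for all $i$. Then for the product of $t$ independent copies of $\Sigma$ there is a matrix $Z'$ with $\mathrm{rank}(I-Z')\le2^{-t/25}d_0^t$ and $\nu(Z'_i)\le2^{-t}$ for all $i$.*

The last lemma bounds the error of every low rank matrix from below, whatever its form.

**Lemma 2.14** (Light tails imply rigidity). *Let $\Sigma$ be a $d\times d$ random covariance with $\mu_r(\Sigma)\le2$, where $r=\lceil11\ln d\rceil$. Draw $A$ with $n=d^8$ rows as in Step 5, without rounding. With probability $1-O(d^{-1/3})$, every $B$ of rank at most $d/2$ satisfies*
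$$\|A-B\|_1\ge\frac{nd}{5\sqrt{2er}}.$$

### 2.5 Main Result

We first state the gap produced by the reduction.

**Theorem 2.15** (Gap in rank and error). *Algorithm 1 outputs at most $N$ matrices, each with $d\ge2^t$. With probability at least $0.98$, the following hold.*

1. *If the formula is satisfiable, one output $A$ satisfies $\mathrm{OPT}_k(A)\le101\cdot2^{-t}(nd)^{1/p}$ for $k=\lfloor2^{-t/25}d\rfloor$.*
2. *Otherwise, every output $A$ and every $B$ of rank at most $d/2$ satisfy $\|A-B\|_1\ge nd/N$.*

*Proof.* Suppose the formula is satisfiable, and take $b$ and $f$ from Lemma 2.7. The Kronecker product of $t_0$ independent copies of $f$ is an isotropic unit vector. By Lemmas 2.10 and 2.11, its cost for $\Sigma_0^{\otimes t_0}$ is at most
$$\eta=\exp(-c_pN^{-4\kappa}t_0)\le\exp(-c_pN^\kappa).$$
For large $N$ we have $\sqrt{2\eta}\le8^{-200}$. Lemmas 2.12 and 2.13 now give a matrix $Z'$ with $\mathrm{rank}(I-Z')\le k$, all of whose columns have cost at most $2^{-t}$ for $\Sigma$.

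If $a$ is a row of the unrounded matrix, then $\langle a,x\rangle$ is distributed as $g\sqrt{x^\top\Sigma x}$, where $g$ is an independent standard Gaussian. Since $\mathbf E|g|^p\le1$,
$$\mathbf E\,\|A-A(I-Z')\|_p^p=\mathbf E\,\|AZ'\|_p^p\le nd\cdot2^{-tp}.$$
By Markov's inequality, the error is at most $100\cdot2^{-t}(nd)^{1/p}$ with probability at least $0.99$. Rounding adds at most $2^{-t}(nd)^{1/p}$.

Now suppose the formula is unsatisfiable, and fix $b$. We have $\ln d\le tN^{1/2+6\kappa}$, so $r=\lceil11\ln d\rceil\le N^{1.1}$. Also $tt_0\le N$. Lemmas 2.8, 2.10 and 2.11 give
$$\mu_r(\Sigma)\le\exp(tt_0r^2N^{-6})\le2 .$$
By Lemma 2.14, every $B$ of rank at most $d/2$ has error at least $2nd/N$ before rounding. Rounding changes the error by at most $2^{-t}nd\le nd/N$. Since $d\ge2^{\log^2N}$, the failure probabilities over all $b$ sum to $o(1)$. ∎

**Theorem 2.16** (Formal version of Theorem 1.1). *Fix $1\le p<2$, $0<\alpha<1/2$ and $\beta\ge1$. Suppose there is a $2^{\log^\alpha n}$-bicriteria algorithm that runs in time $\exp(O(\log^\beta n))$ on rational inputs of size $\mathrm{poly}(n)$. Then for every $\delta>0$, 3SAT with $N$ clauses can be decided in randomized time $\exp\big(N^{\frac\beta{2-2\alpha}+\delta}\big)$.*

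*Proof.* Take $\kappa$ small enough that $\alpha+6\kappa<1/2$. Run Algorithm 1 with
$$t=\big\lceil N^{(\alpha/2+6\kappa)/(1-\alpha)}\big\rceil,$$
which lies in the allowed range. Every output has $\log n\le2tN^{1/2+6\kappa}$. It follows that $\log^\alpha n=o(t)$ and $\log n\le N^{1/(2-2\alpha)+O(\kappa)}$. The entries have unit variance before rounding, so they have $O(\log n)$ bits except with probability $o(1)$.

Run the bicriteria algorithm three times on each output, with $k=\lfloor2^{-t/25}d\rfloor$. Accept if some returned $B$ has rank at most $d/2$ and $\|A-B\|_1<nd/N$.

Assume the conclusion of Theorem 2.15 holds. An unsatisfiable formula is then rejected. For a satisfiable formula, a successful run on the good output returns $B$ with $\mathrm{rank}(B)\le2^{o(t)}k\le d/2$. By Hölder's inequality,
$$\|A-B\|_1\le(nd)^{1-1/p}\|A-B\|_p\le2^{-t+o(t)}nd<nd/N,$$
so the formula is accepted. Choosing $\kappa$ small in terms of $\delta$ gives the stated running time. ∎

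**Remarks.** The instances do not depend on $p$. Padding them with zeros to size $n^{\lceil\log N\rceil}$ multiplies $\log n$ by only $N^{o(1)}$. So the theorem also holds for square matrices with $k=n^{o(1)}$, which is the range of $k$ in [SWZ19a]. It holds for the Huber loss as well: this loss lies between $|z|-1/2$ and $|z|$, so it suffices to multiply the instances by $2^t$.

## References

[ABDFS09] S. Aaronson, S. Beigi, A. Drucker, B. Fefferman, P. Shor. The power of unentanglement. *Theory of Computing*, 2009.

[ABH26] P. Anderson, A. Bakshi, S. Hopkins. Entrywise low-rank approximation and matrix $p\to q$ norms via global correlation rounding. arXiv:2604.22699.

[Alm21] J. Alman. Kronecker products, low-depth circuits, and matrix rigidity. STOC 2021.

[AW17] J. Alman, R. Williams. Probabilistic rank and matrix rigidity. STOC 2017.

[BBB+19] F. Ban, V. Bhattiprolu, K. Bringmann, P. Kolev, E. Lee, D. Woodruff. A PTAS for $\ell_p$-low rank approximation. SODA 2019.

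[BBH+12] B. Barak, F. Brandão, A. Harrow, J. Kelner, D. Steurer, Y. Zhou. Hypercontractivity, sum-of-squares proofs, and their applications. STOC 2012.

[BDF+26] MIT Hardness Group, J. Brunner, E. Demaine, et al. ETH is dead, long live SH. arXiv:2611.02650.

[Bha26] V. Bhattiprolu. Inapproximability of $\ell_1\to\ell_2$ subspace distortion. arXiv:2611.22531.

[CD10] J. Chen, A. Drucker. Short multi-prover quantum proofs for SAT without entangled measurements. Preprint, 2010.

[CGK+17] F. Chierichetti, S. Gollapudi, R. Kumar, S. Lattanzi, R. Panigrahy, D. Woodruff. Algorithms for $\ell_p$ low-rank approximation. ICML 2017.

[GB02] L. Gurvits, H. Barnum. Largest separable balls around the maximally mixed bipartite quantum state. *Physical Review A*, 2002.

[Gri01] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theoretical Computer Science*, 2001.

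[GV18] N. Gillis, S. Vavasis. On the complexity of robust PCA and $\ell_1$-norm low-rank matrix approximation. *Mathematics of Operations Research*, 2018.

[HM13] A. Harrow, A. Montanaro. Testing product states, quantum Merlin-Arthur games and tensor optimisation. *JACM*, 2013.

[HMRW14] M. Hardt, R. Meka, P. Raghavendra, B. Weitz. Computational limits for matrix completion. COLT 2014.

[Kin03] C. King. Maximal $p$-norms of entanglement breaking channels. *Quantum Information and Computation*, 2003.

[KPT97] J. Kilian, E. Petrank, G. Tardos. Probabilistically checkable proofs with zero knowledge. STOC 1997.

[Mal20] Y. Malykhin. Matrix and tensor rigidity and $L_p$-approximation. arXiv:2010.14801.

[Mal22] Y. Malykhin. Widths and rigidity. arXiv:2205.03453.

[MR10] D. Moshkovitz, R. Raz. Two-query PCP with subconstant error. *JACM*, 2010.

[MW21] A. Mahankali, D. Woodruff. Optimal $\ell_1$ column subset selection and a fast PTAS for low rank approximation. SODA 2021.

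[Ope26] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

[PY91] C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *JCSS*, 1991.

[SWZ17] Z. Song, D. Woodruff, P. Zhong. Low rank approximation with entrywise $\ell_1$-norm error. STOC 2017.

[SWZ19a] Z. Song, D. Woodruff, P. Zhong. Average case column subset selection for entrywise $\ell_1$-norm loss. NeurIPS 2019.

[SWZ19b] Z. Song, D. Woodruff, P. Zhong. Towards a zero-one law for column subset selection. NeurIPS 2019.

[VC71] V. Vapnik, A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory of Probability and its Applications*, 1971.

[WY23] D. Woodruff, T. Yasuda. New subset selection algorithms for low rank approximation: offline and online. STOC 2023.

## A Missing Proofs in Section 2

### A.1 Proof of Lemma 2.1

**Bounded occurrence.** Write the equations of [MR10] multiplicatively, over $\{\pm1\}$. As in [PY91], give each occurrence of a variable its own copy. Connect the copies by equality constraints along a bounded degree graph with edge expansion at least $1$. Resetting all copies to their majority value does not increase the number of violated constraints.

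Replace each equality $z=z'$ by the two equations $zuv=1$ and $z'uv=1$, where $u,v$ are new variables. Finally, take enough disjoint copies of the system to have at least $N$ equations.

The system now has $N^{1+o(1)}$ equations, each with three distinct variables, and each variable occurs $O(1)$ times. The minimum violated fraction is $o(1)$ for a satisfiable formula and $\Omega(1)$ for an unsatisfiable one.

**The graph.** For each variable $z$, create a $6$-cycle $C_z$ with vertices labelled $0,\dots,5$ in order. For each equation $z_1z_2z_3=\sigma$, do the following.

- Create a *theta graph*, consisting of two branch vertices joined by three internally disjoint paths of length $3$. It has three $6$-cycles $C'_1,C'_2,C'_3$, and each of its edges lies in two of them. Label each of these cycles $0,\dots,5$, starting from the same branch vertex.
- For $i=1,2,3$, create a *middle* $6$-cycle labelled $0,\dots,5$. Join each of its vertices, by *cross edges*, to the vertices with the same label in $C_{z_i}$ and in $C'_i$.

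This creates six cylinders, with six squares each. Give the sign $\sigma$ to one square of the cylinder attached to $C'_3$, and the sign $+1$ to the other $35$ squares.

The degree is bounded, and $m$ is proportional to the number of equations. Colour each middle vertex by the parity of its label, and every other vertex by the opposite of that parity. This shows that $G$ is bipartite.

**There are no other squares.** Call the variable cycles and theta graphs the *outer parts*. These parts and the middle cycles all have girth $6$. No edge joins two different outer parts, or two different middle cycles. A middle vertex has exactly two outer neighbours, one in a variable cycle and one in a theta graph. So a square contains one, two or three middle vertices.

- With one middle vertex, a path of outer vertices would join two different outer parts. This is impossible.
- With three, two vertices of one middle cycle would share an outer neighbour. This is also impossible.
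- Two opposite middle vertices would share both outer neighbours. They would then have the same equation, variable and label, and so would be equal.
- Two adjacent middle vertices give one of the squares listed above.

A cross edge determines its cylinder, and two squares of one cylinder share at most one edge. A middle edge together with an outer edge determines a square. Hence distinct squares share at most one edge.

**The gap.** Given $x$, set $z=x(C_z)$ for each variable. In the product of $x(Q)$ over the $36$ squares of an equation, every edge occurs twice, except for the edges of the three variable cycles. So this product equals $z_1z_2z_3$. Every violated equation therefore contains a violated square, which proves part 3.

Conversely, take an assignment of the variables and choose $x$ with $x(C_z)=z$. On each theta graph choose $x(C'_1)=z_1$ and $x(C'_2)=z_2$, which forces $x(C'_3)=z_1z_2$. Copy the signs of $C_{z_i}$ to its middle cycle, and give the cross edges between them the sign $+1$. This satisfies three of the cylinders.

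In each remaining cylinder, choose the cross edges one at a time so as to satisfy five of the squares. The sixth is then satisfied for $i=1,2$. For $i=3$ it is satisfied exactly when $z_1z_2z_3=\sigma$. This proves part 2. ∎

### A.2 Proof of Lemma 2.5

Suppose two distinct squares share an edge and are both touched by a set. Their union is connected, has $7$ edges, and contains at least three edges of the set. So the squares touched by a $7$-scattered set are edge-disjoint.

Let $D'$ be obtained from $D$ by flipping some of the squares in $\mathcal Q(D)$. Suppose a connected subgraph with at most $7$ edges contains three edges of $D'$. Add to it every flipped square that contains one of these three edges. The result is connected and has at most $16$ edges.

Each added square contains two edges of $D$ and at most two of the three edges. Any of the three edges that lies in no flipped square belongs to $D$. So the enlarged subgraph contains three edges of $D$, a contradiction. Thus $D'$ is $7$-scattered.

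By edge-disjointness, $D'$ touches every square in $\mathcal Q(D)$. Any other square touched by $D'$ would have to share an edge with a flipped square, which the first paragraph excludes. An orbit can therefore be recovered from any one of its members, and distinct orbits are disjoint.

Finally, let $D,D'$ be members of orbits, with $\partial D=\partial D'$. Then $D\triangle D'$ is an edge-disjoint union of simple cycles. None of them has length $5$ or more, since five consecutive edges would include three from $D$ or three from $D'$. As $G$ is simple and bipartite, all the cycles are squares. Each has two edges from $D$ and two from $D'$. So $D'$ arises from $D$ by flipping touched squares, and it lies in the same orbit. ∎

### A.3 Proof of Lemma 2.7

Repeat the assignment of Lemma 2.1(2) on all copies of $G$, and call the result $x$. Say that an orbit is *clean* if $x$ violates none of its touched squares. Let $P_b$ be the probability that $S\triangle S'$ lies in a clean orbit of $\mathcal O_b$.

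**Some $P_b$ is at least $N^{-\kappa}$.** Condition on $|S\cap S'|=j$. Then $D=S\triangle S'$ is a uniform $s$-subset of $\bar E$. Since the degree is bounded,
$$\Pr[D\text{ is not }16\text{-scattered}]=O(s^3/\bar m^2)\le N^{-1/2+o(1)}.$$
The expected number of touched squares is $O(s^2/\bar m)=O(T)$. So $D$ touches more than $N^{\kappa/2}$ squares with probability at most $N^{-\kappa/2+o(1)}$.

Fix a small constant $\gamma>0$. For large $N$, all edges of violated squares lie in some set $U$ of size $\lceil\gamma\bar m\rceil$. By Markov's inequality, $|D\cap U|\le u:=2s|U|/\bar m$ with probability at least $1/2$.

Given its size, $D\cap U$ is a uniform subset of $U$. Reveal its edges one at a time. Each edge shares a square with $O(1)$ others, and $u/|U|=o(1)$. So when $|D\cap U|\le u$, the probability that no two of these edges share a square is at least
$$\big(1-O(u/|U|)\big)^{u}=\exp(-O(u^2/|U|))\ge\exp(-O(\gamma T)).$$
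If $\gamma$ is small enough, it follows that $D$ touches no violated square with probability at least $N^{-\kappa/8}$.

Combining the three bounds, with probability at least $N^{-\kappa/4}$ the set $D$ lies in a clean orbit with at most $N^{\kappa/2}$ touched squares. By (1) and averaging over $b$, some $P_b$ is at least $N^{-\kappa}$. Fix this $b$.

**The isotropic vector.** Choose independent uniform signs $\varepsilon_v$ on the vertices, and put $\tilde x_{uv}=x_{uv}\varepsilon_u\varepsilon_v$. Then
$$\tilde x(D)=x(D)\prod_{v\in\partial D}\varepsilon_v .$$
In particular, $\tilde x(Q)=x(Q)$ for every square. Define the unit vectors
$$f=R^{-1/2}\big(\tilde x(D_O)\big)_{O\in\mathcal O_b},\qquad\psi=q^{-1/2}\big(\tilde x(S)\big)_{|S|=\ell}.$$
The sets $\partial D_O$ are distinct by Lemma 2.5, so $f$ is isotropic.

Since $\tilde x(S)\tilde x(S')=\tilde x(S\triangle S')$, we have
$$\psi^\top M(y_O)\psi=\frac{\sqrt\omega}q\sum_Dy_O(D)\tilde x(D)=\frac{\sqrt\omega}q\,2^{-b/2}\,\tilde x(D_O)\prod_{Q\in\mathcal Q(D_O)}\big(1+\sigma_Qx(Q)\big).$$
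Let $\pi=\omega2^b/q^2$, which is the probability that $S\triangle S'$ lies in any given orbit of $\mathcal O_b$. The displayed quantity equals $\sqrt\pi\,\tilde x(D_O)$ if $O$ is clean, and $0$ otherwise.

Let $R'$ be the number of clean orbits in $\mathcal O_b$. Then $R'\pi=P_b$ and $R\pi\le1$. Therefore
$$\|J_bf\|_{\mathrm{op}}\ge\psi^\top(J_bf)\psi=R'\sqrt{\pi/R}\ge R'\pi=P_b\ge N^{-\kappa}.\qquad∎$$

### A.4 Proof of Lemma 2.8

We embed $M(y)$ in a larger matrix that factors over the edges. We then bound this matrix by tests that act on each copy of $G$ separately. We write $|S\rangle$ for the standard basis vector of $\bigotimes_e\mathbb C^2$ indexed by a set of edges $S$.

**Step 1: a larger matrix.** Define $\theta>0$ by
$$\frac{\theta^4}{1+\theta^4}=\frac j{\bar m-s}.$$
For large $N$, we have $1/2\le m\theta^4\le3$. In $\mathbb C^2\otimes\mathbb C^2$, take the orthonormal vectors
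$$\phi_0=\frac{|00\rangle+\theta^2|11\rangle}{\sqrt{1+\theta^4}},\qquad\phi_1=\frac{|01\rangle+|10\rangle}{\sqrt2}.$$
Let $w=\sum_Dy(D)\bigotimes_{e\in\bar E}\phi_{\mathbf 1[e\in D]}$, so that $\|w\|_2=\|y\|_2$. Regard $w$ as a matrix $W$ indexed by pairs of subsets of $\bar E$. If $|S\triangle S'|=s$, then
$$W_{S,S'}=y(S\triangle S')\,2^{-s/2}\,\theta^{2|S\cap S'|}\,(1+\theta^4)^{-(\bar m-s)/2},\tag{2}$$
and all other entries are zero.

The submatrix of $W$ with $|S|=|S'|=\ell$ equals $\sqrt\rho\,M(y)$, where
$$\rho=\binom s{s/2}2^{-s}\cdot\binom{\bar m-s}j\frac{\theta^{4j}}{(1+\theta^4)^{\bar m-s}}.$$
Both factors are binomial probabilities taken at their modes, so each is at least $1/(\bar m+1)$. Hence
$$\|M(y)\|_{\mathrm{op}}\le(\bar m+1)\|W\|_{\mathrm{op}}\le N^2\|W\|_{\mathrm{op}}.\tag{3}$$

**Step 2: tests on one copy.** Let $\mathcal H=\bigotimes_{e\in E}\mathbb C^2$. On the two factors of $\mathcal H\otimes\mathcal H$ that belong to an edge $e$, define
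$$v_e=\frac{|01\rangle-|10\rangle}{\sqrt2},\qquad v'_e=\frac{\theta^2|00\rangle-|11\rangle}{\sqrt{1+\theta^4}}.$$
On the eight factors that belong to a square $Q=\{e_1,e_2,e_3,e_4\}$, define
$$v_Q=\frac{|\{e_1,e_2\}\rangle-\sigma_Q|\{e_3,e_4\}\rangle}{\sqrt2}\otimes|\emptyset\rangle .$$

Let $\Pi_1=\bigotimes_e(I-v_ev_e^*)$ and $\Pi_2=\bigotimes_e(I-v'_ev_e'^*)$. Partition the squares into $O(1)$ classes, each consisting of edge-disjoint squares. For each class take the projection $\bigotimes_Q(I-v_Qv_Q^*)$, extended by the identity on the other edges.

Let $\Psi$ be the average of all these projections $\Pi_1,\dots,\Pi_K$, where $K=O(1)$. Then $0\preceq\Psi\preceq I$. Each local factor is separable by [GB02], so $\Psi$ is separable across $\mathcal H\otimes\mathcal H$.

The vectors $v_e$ and $v'_e$ are orthogonal to $\phi_0$ and $\phi_1$. For sets $S,S'$ that avoid $Q$, consistency and (2) give
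$$W_{S\cup\{e_1,e_2\},\,S'}=\sigma_Q\,W_{S\cup\{e_3,e_4\},\,S'}.$$
So every test on every copy of $G$ fixes $w$. In particular, $\Psi^{\otimes T}w=w$.

**Step 3: no product vector passes the tests.** Let $\mathrm{sep}(\Psi)$ be the maximum of $\langle a\otimes a',\Psi(a\otimes a')\rangle$ over unit vectors $a,a'$. We claim that $\mathrm{sep}(\Psi)\le1-c_1$ for an absolute constant $c_1>0$.

Suppose $a\otimes a'$ attains at least $1-\eta$, where $\eta$ is small. Then $\|(I-\Pi_i)(a\otimes a')\|_2^2\le K\eta$ for every $i$. The range of $\Pi_1$ lies in the symmetric subspace of $\mathcal H\otimes\mathcal H$, so $1-|\langle a,a'\rangle|^2\le2K\eta$. After changing a phase, $\|a-a'\|_2=O(\sqrt\eta)$.

Thus $\|(I-\Pi_1)(a\otimes a)\|_2^2=O(\eta)$. The product test gives a unit vector $u=\bigotimes_eu_e$ with $\|a-u\|_2=O(\sqrt\eta)$. Consequently,
$$\|\Pi_i(u\otimes u)\|_2^2\ge1-O(\eta)\quad\text{for all }i.$$
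The left side factors over the edges or squares of the test. Write $u_Q=\bigotimes_{e\in Q}u_e$. Using $1-z\le e^{-z}$ and summing over the tests, we get
$$\sum_e|\langle v'_e,u_e\otimes u_e\rangle|^2+\sum_Q|\langle v_Q,u_Q\otimes u_Q\rangle|^2=O(\eta).\tag{4}$$

Call an edge *regular* if $|\langle v'_e,u_e\otimes u_e\rangle|\le\theta^2/100$. By (4), only $O(\eta/\theta^4)=O(\eta m)$ edges are irregular.

For a regular edge with $u_e=(u_{e0},u_{e1})$, we have $|\theta^2u_{e0}^2-u_{e1}^2|\le\theta^2/90$. Hence $|u_{e0}|^2\ge1-2\theta^2$, and the ratio $\xi_e=u_{e1}/u_{e0}$ satisfies $|\xi_e^2-\theta^2|\le\theta^2/80$. One of the two numbers $|\xi_e\pm\theta|$ is at least $\theta$. So there is a sign $x_e$ with
$$|\xi_e-x_e\theta|\le\theta/80 .$$
Choose $x_e$ arbitrarily on the irregular edges.

If $x$ violates a square $Q$ whose four edges are regular, then
$$|\langle v_Q,u_Q\otimes u_Q\rangle|=\frac1{\sqrt2}\prod_{e\in Q}|u_{e0}|^2\cdot|\xi_{e_1}\xi_{e_2}-\sigma_Q\xi_{e_3}\xi_{e_4}|\ge\frac{(1-2\theta^2)^4}{\sqrt2}\Big(2-\frac1{15}\Big)\theta^2\ge\theta^2 .$$
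By Lemma 2.1(3), there are at least $(c_0-O(\eta))m$ such squares. The left side of (4) is therefore at least $(c_0-O(\eta))/2$. This is a contradiction when $\eta$ is a small enough absolute constant, which proves the claim.

**Step 4: repetition.** We use the multiplicativity argument for separable operators from [HM13]. Write $\Psi=\sum_iP_i\otimes P'_i$ with $P_i,P'_i\succeq0$, and let $\Psi'\succeq0$ act on a second pair of spaces.

Take unit vectors $a,a'$ on the two sides of the combined system. Let $\rho_i$ be the partial trace of $(P_i\otimes I)aa^*$ over $\mathcal H$, and define $\rho'_i$ from $P_i'$ and $a'$ in the same way. These matrices are positive semidefinite. So the value of $\Psi\otimes\Psi'$ on $a\otimes a'$ is
$$\sum_i\mathrm{tr}\big(\Psi'(\rho_i\otimes\rho'_i)\big)\le\mathrm{sep}(\Psi')\sum_i\mathrm{tr}(\rho_i)\,\mathrm{tr}(\rho'_i)\le\mathrm{sep}(\Psi')\,\mathrm{sep}(\Psi).$$
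The last step holds because the sum is the value of $\Psi$ on the product of the reduced density matrices of $a$ and $a'$.

By induction, $\mathrm{sep}(\Psi^{\otimes T})\le(1-c_1)^T$. Since $0\preceq\Psi^{\otimes T}\preceq I$, all unit vectors $a,a'$ satisfy
$$|\langle a\otimes a',w\rangle|=|\langle\Psi^{\otimes T}(a\otimes a'),w\rangle|\le(1-c_1)^{T/2}\|y\|_2 .$$
With $C_0=10/c_1$, this gives $\|W\|_{\mathrm{op}}\le N^{-5}\|y\|_2$. The lemma follows from (3). ∎

### A.5 Proof of Lemma 2.10

The identity for $\nu$ follows from independence. The bound for products is a special case of the multiplicativity in [Kin03], and we give a direct proof.

Let $\rho\succeq0$ be fixed. Minkowski's inequality, applied to the spectral decomposition of $\rho$, gives
$$\mathbf E\,(\mathrm{tr}\,\Sigma\rho)^r\le\mu_r(\Sigma)(\mathrm{tr}\,\rho)^r .$$
View a unit vector $x$ as a matrix $X$, so that $x^\top(\Sigma\otimes\Sigma')x=\mathrm{tr}(\Sigma X\Sigma'X^\top)$. Apply the inequality to $\Sigma$, conditionally on $\Sigma'$, with $\rho=X\Sigma'X^\top$. Then apply it to $\Sigma'$ with $\rho=X^\top X$.

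For the block sum, the $L_r$-norm of $x_1^\top\Sigma x_1+\|x_2\|_2^2$ is at most $\mu_r(\Sigma)^{1/r}\|x_1\|_2^2+\|x_2\|_2^2$. The claim follows since $\mu_r(\Sigma)\ge1$. ∎

### A.6 Proof of Lemma 2.11

Let $x$ be a unit vector, and let $s_1\ge s_2\ge\cdots$ be the singular values of $J_bx$. Then $\sum_is_i^2=1$, and $x^\top\Sigma_0x$ is distributed as $Y=\sum_is_i^2h_i^2$. In particular, $\mathbf E[\Sigma_0]=I$.

For part 1, apply Jensen's inequality to $h_2,h_3,\dots$. This gives
$$\nu(x)^p\le\mathbf E\,(1+z)^{p/2},\qquad z=s_1^2(h_1^2-1).$$
The function $1+pz/2-(1+z)^{p/2}$ is nonnegative for $z\ge-1$. Since $p<2$, it is at least $cz^2$ for $|z|\le1$, where $c>0$ depends only on $p$. We have $\mathbf E[z]=0$, and $s_1^2/2\le|z|\le s_1^2$ with constant probability. Therefore $\nu(x)^p\le1-\Omega(s_1^4)$.

For part 2, Gaussian integration by parts gives, for every integer $i\ge1$,
$$\mathbf E[Y^{i+1}]=\sum_as_a^2\,\mathbf E[h_a^2Y^i]=\mathbf E[Y^i]+2i\sum_as_a^4\,\mathbf E[h_a^2Y^{i-1}]\le(1+2i\epsilon^2)\,\mathbf E[Y^i].$$
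Multiplying these bounds for $i<r$ yields $\mathbf E[Y^r]\le\exp(r^2\epsilon^2)$. ∎

### A.7 Proof of Lemma 2.12

Let $F\in\mathbb R^{R\times R}$ have independent columns distributed as $f$. Then $\mathrm{tr}(F^\top F)=R$, and isotropy gives
$$\mathbf E\,\|F^\top F\|_F^2=R+R(R-1)/R\le2R .$$
Fix an outcome with $\|F^\top F\|_F^2\le2R$. The eigenvalues of $F^\top F$ that are at least $1/2$ have sum at least $R/2$. By the Cauchy–Schwarz inequality, there are at least $R/8$ of them.

Let $\mathcal Y$ be the span of the corresponding eigenvectors, and let $P$ be the orthogonal projection onto $\mathcal Y$. Let $F'$ be the pseudoinverse of $FP$. Then $\|F'\|_{\mathrm{op}}\le\sqrt2$, and $F'Fy=y$ for all $y\in\mathcal Y$. Define
$$Z=\begin{pmatrix}0&F/\sqrt\eta\\ \sqrt\eta\,F'&0\end{pmatrix}.$$

The matrix $Z$ fixes $(Fy,\sqrt\eta\,y)$ for every $y\in\mathcal Y$. So the kernel of $I-Z$ has dimension at least $R/8=2R/16$. Each of the first $R$ columns has cost at most its Euclidean norm, which is at most $\sqrt{2\eta}$. Each of the last $R$ columns has cost at most $\eta/\sqrt\eta=\sqrt\eta$. ∎

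### A.8 Proof of Lemma 2.13

For $U\subseteq\{1,\dots,t\}$, let $Z^{(U)}$ be the Kronecker product with $Z$ in the positions of $U$ and $I-Z$ in the other positions. These $2^t$ matrices sum to the identity. Put
$$Z'=\sum_{|U|>t/200}Z^{(U)}.$$

Every term of $I-Z'$ has rank at most $(15/16)^{199t/200}d_0^t$. There are at most $2^{H(1/200)t}$ such terms, where $H$ is the binary entropy. We have $H(1/200)<0.046$ and $\frac{199}{200}\log\frac{16}{15}>0.092$. Hence $\mathrm{rank}(I-Z')\le2^{-t/25}d_0^t$.

Each column of $I-Z$ has cost at most $2$. Each column of $Z^{(U)}$ is a Kronecker product of columns of $Z$ and $I-Z$. By Lemma 2.10, for $|U|>t/200$ its cost is at most $8^{-200|U|}\,2^t\le4^{-t}$. Summing over at most $2^t$ sets gives $\nu(Z'_i)\le2^{-t}$. ∎

### A.9 Proof of Lemma 2.14

Let $a$ be a row of $A$, and put $\tau=\sqrt{2er}$. For $\|x\|_2\le1$,
$$\mathbf E\,\langle a,x\rangle^{2r}=(2r-1)!!\;\mathbf E\,(x^\top\Sigma x)^r\le2(2r)^r .$$
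Hence
$$\Pr[\,|\langle a,x\rangle|>\tau\,]\le2e^{-r}\le d^{-10}.\tag{5}$$
Similarly, $\mathbf E\,\langle a,x\rangle^4\le6$, and so $\mathbf E\,\|a\|_2^4\le6d^2$. We use three events.

1. Every entry of $A$ has magnitude at most $\tau$. By (5), this fails with probability at most $nd\cdot d^{-10}=1/d$.
2. We have $A^\top A\succeq(n/2)I$. Since $\mathbf E\,\|A^\top A/n-I\|_F^2\le6d^2/n$, this fails with probability $O(d^{-6})$.
3. For every $x$ with $\|x\|_2\le1$, at most $nd^{-3}$ rows satisfy $|\langle a,x\rangle|>\tau$. The sets $\{a:|\langle a,x\rangle|>\tau\}$ are unions of two halfspaces, so they have VC dimension $O(d)$. By (5), uniform convergence and Markov's inequality, this fails with probability $O(d^{-1/3})$.

Assume all three events hold, and let $B$ have rank at most $d/2$. Denote the rows of $A$ and $B$ by $a^i$ and $b^i$. Let $P$ be the orthogonal projection onto the complement of the row space of $B$. By the second event,
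$$\sum_i\|Pa^i\|_2^2=\mathrm{tr}(PA^\top A)\ge nd/4 .$$

Call row $i$ *good* if $\|Pa^i\|_\infty\le\tau$. The third event, applied to the $d$ columns of $P$, shows that at most $nd^{-2}$ rows are not good. By the first event, these rows contribute at most $nd^{-2}\cdot d\tau^2\le nd/20$ to the sum, for large $d$.

For a good row, $Pa^i$ is orthogonal to $b^i$, and therefore
$$\|a^i-b^i\|_1\ge\frac{\langle a^i-b^i,Pa^i\rangle}\tau=\frac{\|Pa^i\|_2^2}\tau .$$
Summing over the good rows gives $\|A-B\|_1\ge nd/(5\tau)$. ∎
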